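\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dm}{\diamond}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tx}{\tilde x}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stitpar}[1]{\medskip{\bf #1}}

\begin{document}

\title{Quantization of associative half-densities\\ and the exact one-loop factor in Kontsevich's star product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

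\begin{abstract}
Cabrera and Ledesma classified the associative half-densities on a symplectic groupoid, and showed that the one defined by Kontsevich's one-loop graphs is equivalent to a canonical one. We determine which associative half-densities are, near the units, principal symbols of star products given by Fourier integral operators. They are exactly those whose Poisson cohomology class is unobstructed, and the canonical one is always among them. To this end we prove that every formal star product on a smooth Poisson manifold comes from such an operator, uniquely up to equivalence. We then sum Kontsevich's one-loop graphs in closed form for an arbitrary Poisson structure. The formula gives a necessary and sufficient condition for Kontsevich's half-density to equal the canonical one, and disproves a conjecture of Cabrera and Ledesma.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

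\section{Introduction}

This paper concerns the passage from semiclassical data on a symplectic groupoid back to a quantization of its Poisson manifold. Our starting point is the theory of associative half-densities of Cabrera and Ledesma \cite{CL}. We first describe the setting and the questions it raises, and then state our answers.

\stitpar{Formal and oscillatory star products.}
Write $\nu=\hbar/i$ and $e_p(x)=e^{p\cdot x/\nu}$. For a Poisson structure $\pi$ on $\R^n$, Kontsevich's star product \cite{Kont} satisfies
\begin{equation}\label{eq:loops}
e_{p_1}\star^K e_{p_2}=\exp\big(\nu^{-1}S_K+K_1+\nu K_2+\cdots\big),
\end{equation}
where $S_K$ collects the trees and $K_l$ the graphs with $l$ loops \cite{CDF}. This has the shape of the kernel of a semiclassical Fourier integral operator with leading amplitude $a_0^K=e^{K_1}$. However, each of $S_K,K_1,K_2,\dots$ is only a formal series in $(p_1,p_2)$. An actual operator needs smooth functions, and these must satisfy the associativity equations on an open set of momenta. Borel's lemma gives the equations only to infinite order at $p_1=p_2=0$.

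\stitpar{The phase and the symplectic groupoid.}
The idea of quantizing with an oscillatory integral whose phase generates a symplectic groupoid goes back to Karasev and Maslov, Weinstein, and Zakrzewski; see \cite{Kar,KM} and the account in \cite{CDW4}. It has been carried out in special cases, such as linear Poisson structures \cite{Rie,BA}. For general $\pi$, the series $S_K$ generates a formal symplectic groupoid \cite{CDF}, and Karabegov attached such a groupoid to every natural star product \cite{Kb}. Dherin proved that $S_K$ converges for analytic $\pi$ \cite{Dh}. Cabrera showed that for smooth $\pi$ it is the Taylor series of a generating function $S_\pi$ of a local symplectic groupoid \cite{C22}. The relevant operator calculus is developed by Cattaneo, Dherin and Weinstein in \cite{CDW4}. Non-formal star products of this kind are also the subject of work of Cabrera and Fernandes, announced in \cite{Fer} and referred to in \cite{CL}.

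\stitpar{The amplitude and associative half-densities.}
The leading amplitude of such an operator is a half-density $\sigma$ on the graph of the multiplication of a symplectic groupoid $G$, and it satisfies an associativity equation. By \cite[Thm.~2.11, Cor.~2.14]{CL}, this equation has a canonical solution $\sigma^c$, and its nonvanishing solutions are classified by $H^2(G,\C^*)$. By \cite[Thm.~3.7]{CL}, the formal half-density $\sigma^K$ defined by $a_0^K$ is equivalent to $\sigma^c$, through an equivalence constructed recursively. Two questions remain. Which associative half-densities come from star products? And what is $\sigma^K$ itself? On the second, it is shown in \cite[Prop.~3.10]{CL} that $\sigma^K=\sigma^c$ for linear $\pi$, and conjectured in \cite[Rem.~3.8]{CL} that the two always agree to second order.

\stitpar{Main results.}
By a \emph{Fourier integral star product} we mean a bilinear semiclassical Fourier integral operator, with smooth phase and amplitude, which is unital and associative to all orders in $\hbar$ on a neighborhood of the zero section of $T^*M$ (Definition~\ref{def:fio}). A nonvanishing associative half-density $\sigma$, normalized at the units, determines a Poisson $2$-cocycle $\pi_\sigma$ through the van Est map.

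\medskip
\noindent\emph{First main result} (existence and classification, Theorems~\ref{thm:exist} and~\ref{thm:symbols}). On any Poisson manifold, Fourier integral star products and formal star products have the same equivalence classes. The germ of $\sigma$ along the units is the principal symbol of a Fourier integral star product if and only if $\pi+\nu\pi_\sigma$ extends to a formal Poisson structure. In particular, $\sigma^c$ is always such a symbol.
\medskip

We also prove that $[\pi_\sigma]$ is the first correction in the Kontsevich class of the product, as expected in \cite[Rem.~2.15]{CL}. To state the second result, let $M=\R^n$, let $X_p=\pi^{ij}p_j\partial_i$ have flow $\varphi^p_u$, and put
\begin{equation}\label{eq:k}
m_p=X_p(\dv X_p),\qquad
k(g)=\frac14\int_0^1u(1-u)\,m_p\big(\varphi^p_u(s(g))\big)\,du,
\end{equation}
where $g=(x,p)$ is an arrow, with source $s(g)$, of the groupoid generated by $S_\pi$.

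\medskip
\noindent\emph{Second main result} (the exact one-loop factor, Theorem~\ref{thm:K}). For every Poisson structure on $\R^n$,
\[
\sigma^K|_{(g_1,g_2)}=e^{\,k(g_1)+k(g_2)-k(g_1g_2)}\;\sigma^c|_{(g_1,g_2)}
\]
as formal series. Moreover, $\star^K$ is the expansion of a Fourier integral star product with phase $S_\pi$ whose principal symbol is the smooth half-density on the right.
\medskip

It follows that $\sigma^K=\sigma^c$ if and only if $m_p=0$ for all $p$. This holds for all divergence-free and all linear Poisson structures. It fails for $\{x,y\}=xy$, already at second order, so the conjecture above is false.

\stitpar{Contents.}
\begin{itemize}
\item Section~\ref{sec:gen} proves the first result. The construction follows the method of regular representation operators and the averaging formula of Karasev and Maslov \cite{Kar,KM}. We carry out the averaging inside a given formal star product, which produces these operators to all orders in $\hbar$ with smooth symbols.
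\item Section~\ref{sec:K} proves the second. We reduce to $p_2=-p_1$ and apply the trace theorem of Felder and Shoikhet \cite{FS}. Traces were related to Kontsevich's wheels, for linear $\pi$, in \cite{Sh}. The trace theorem requires zero divergence. We remove this hypothesis by adjoining $N$ variables and letting $N\to\infty$.
\end{itemize}

\stitpar{Scope.}
The first result is global on $M$, but like the second it concerns germs along the units of $G$. We make no claim about operators far from the zero section, or about convergence in $\hbar$.

\section{Star products over associative half-densities}\label{sec:gen}

In \S\ref{sub:def} we give the definitions and list the known results that we use. In \S\ref{sub:exist} we construct and classify Fourier integral star products. Their principal symbols are determined in \S\ref{sub:symbols}.

\subsection{Definitions and the microlocal calculus}\label{sub:def}

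\subsubsection{Formal star products}
Functions and formal deformations have complex coefficients, while $\pi$ and all phases are real. A \emph{formal star product} on $(M,\pi)$ is an associative product $f\star g=fg+\sum_{j\ge1}\nu^jC_j(f,g)$ on $C^\infty(M)[[\nu]]$, with unit $1$ and bidifferential $C_j$, such that $C_1^-=\{\,,\}$. Here $C_j^-(f,g)=C_j(f,g)-C_j(g,f)$. A \emph{formal equivalence} is an algebra isomorphism $T=1+\nu T_1+\cdots$ given by differential operators.

We call $\star$ \emph{skew} if $C_1=\frac12\{\,,\}$. In that case $C_2^-$ is a bivector field: this follows from the $\nu^2$ term of $[f,g\star h]=[f,g]\star h+g\star[f,h]$ and the Jacobi identity. An equivalence $T$ takes a skew product to a skew product exactly when $T_1$ is a vector field. It then changes $C_2^-$ by the Poisson coboundary $\mathcal L_{T_1}\pi$.

We use Kontsevich's theorem \cite{Kont} in the following form.
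\begin{itemize}
\item[(F)] Each formal Poisson structure $\pi_\nu=\pi+\nu\pi_1+\cdots$ on $M$ gives a skew formal star product with $C_2^-=\pi_1$. Every formal star product on $(M,\pi)$ is equivalent to one of these, and $\pi_\nu$ is then said to represent its \emph{Kontsevich class}.
\end{itemize}
We take the globalization of \cite{Dol}. The equality $C_2^-=\pi_1$ holds because the part of $C_2$ quadratic in $\pi$ is symmetric \cite{ACG}.

\subsubsection{WKB families and Fourier integral operators}
A \emph{WKB family} on $M$ is a germ along $\{0\}\times M\subset\R^d\times M$, for some $d$, of an expression
\[
v=b(q,x)\,e^{F(q,x)/\nu},\qquad F(0,x)=0,\qquad b=\sum_{j\ge0}\nu^jb_j .
\]
The phase $F$ and all the $b_j$ are smooth on one common neighborhood. Examples are the elements of $C^\infty(M)[[\nu]]$ and, in a chart, the family $e_p$.

An $l$-linear \emph{Fourier integral operator} (FIO) on an open set of $\R^n$ is specified by a WKB family $a\,e^{S/\nu}$ with parameters $p=(p_1,\dots,p_l)$ and with $S=(p_1+\dots+p_l)\cdot x+O(|p|^2)$. It acts by
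\begin{equation}\label{eq:fio}
\Phi(v_1,\dots,v_l)(x)=(2\pi\hbar)^{-ln}\int a(p,x)\,e^{(S(p,x)-\sum p_j\cdot y_j)/\nu}\prod_j v_j(y_j)\,dy\,dp .
\end{equation}
If the $v_j$ are WKB families, the total phase at $q=0$ has the nondegenerate critical point $p=0$, $y_j=x$, with signature zero. We read \eqref{eq:fio} as the complete stationary phase expansion at the continuation of this point to small $q$. The result is a WKB family. An FIO may itself depend on small parameters, the condition on $S$ being imposed where they vanish.

The following facts are standard; see \cite{GS,Zw}, and \cite{CDW4} for this class of operators.
\begin{itemize}
\item[(C1)] $\Phi(e_{p_1},\dots,e_{p_l})=a\,e^{S/\nu}$, so an FIO is determined by its values on exponentials. It is linear in each amplitude over functions of the parameters, is compatible with substitution of parameters, and satisfies the Leibniz rule for $\nu\partial_q$. At each order in $\nu$, the output depends on a finite jet of the amplitude of $v_j$ at the critical value of $y_j$.
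\item[(C2)] FIOs are stable under restriction, composition and coordinate changes, so they form a sheaf on any manifold. Their canonical relations and principal symbols compose. A linear FIO with $a_0(0,x)$ nowhere zero has an inverse FIO.
\item[(C3)] A linear FIO with $S=p\cdot x$ is a pseudodifferential operator ($\Psi$DO). It preserves phases, and
\[
\Phi(b\,e_p)=\Big(\sum_\beta\frac1{\beta!}(\nu\partial_p)^\beta a\;\partial_x^\beta b\Big)e_p .
\]
\item[(C4)] Let $P^1,\dots,P^n$ be $\Psi$DOs with real principal symbols, and let $v$ be a WKB family. The problem
\[
\nu\,r\cdot\partial_r w=r_iP^iw,\qquad w|_{r=0}=v
\]
has a unique WKB solution whose phase solves the associated Hamilton--Jacobi equation. We denote it by $\exp(r\cdot P/\nu)v$. The condition on the phase is automatic if the leading amplitude of $v$ vanishes nowhere.
\end{itemize}
Item (C4) is the usual WKB solution of $\nu\partial_uw=r_iP^iw$ at time $u=1$, which exists for small $r$. The transport equations of all orders have the same characteristics, so their solutions have a common domain.

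On $C^\infty(M)[[\nu]]$ an FIO acts by a series of multidifferential operators, its \emph{expansion} $\hat\Phi$. It is obtained by substituting $\nu\partial$, acting on $v_j$, for $p_j$ in the Taylor series of $a\exp\big((S-\sum p_j\cdot x)/\nu\big)$.

\begin{definition}\label{def:fio}
A \textbf{Fourier integral star product} on $(M,\pi)$ is a bilinear FIO $\dm$ such that
\[
1\dm v=v\dm1=v,\qquad (v_1\dm v_2)\dm v_3=v_1\dm(v_2\dm v_3)
\]
for all WKB families, and whose expansion is a formal star product on $(M,\pi)$. An \textbf{equivalence} from $\dm$ to $\dm'$ is a linear FIO $\Phi$ with $\Phi1=1$ and $\Phi(v_1\dm v_2)=\Phi v_1\dm'\Phi v_2$.
\end{definition}

Thus the two triple products have the same phase and the same complete amplitude on an open neighborhood of $p_1=p_2=p_3=0$. After Borel summation in $\hbar$, this is associativity modulo $O(\hbar^\infty)$, microlocally near the zero section.

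\subsubsection{Half-densities and principal symbols}
Fix a positive half-density $\mu$ on $M$. Let $G$ be a symplectic groupoid, possibly local, integrating $(M,\pi)$, and let $\lambda_G$ be its Liouville half-density. The canonical half-density on the space $G^{(2)}$ of composable pairs is $\sigma^c=(\lambda_G\times\lambda_G)/\mu$. By \cite[Thm.~2.11]{CL}, the nonvanishing associative half-densities are the products $f\sigma^c$, with $f$ a multiplicative $2$-cocycle. Two of them are \emph{equivalent} if their ratio has the form $\kappa(g_1)\kappa(g_2)/\kappa(g_1g_2)$.

We call a nonvanishing associative $\sigma$ \emph{normalized} if it agrees with $\sigma^c$ at the units. This can always be arranged by an equivalence with $\kappa$ a function of the source. Near the units we then have $\sigma=e^h\sigma^c$, where
\begin{equation}\label{eq:cocycle}
h(g_1,g_2)+h(g_1g_2,g_3)=h(g_2,g_3)+h(g_1,g_2g_3)
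\end{equation}
and $h$ vanishes when either argument is a unit. For a function $k$ on $G$ we write $\delta k(g_1,g_2)=k(g_1)+k(g_2)-k(g_1g_2)$.

The symplectic form identifies the normal bundle of $M\subset G$ with $T^*M$. The mixed Hessian of $h$ along the units is therefore a bilinear form $B$ on $T^*M$, and we set
\[
\pi_\sigma(\xi,\eta)=B(\xi,\eta)-B(\eta,\xi).
\]
Up to sign conventions this is the van Est map in degree two. In degree one that map is the normal derivative. We use the local van Est theorem \cite{Cra,LBM,CMS}.
\begin{itemize}
\item[(VE)] The van Est map is a cochain map, and it induces an isomorphism from the cohomology of germs of cochains along the units to the Poisson cohomology $H^\bullet_\pi(M)$.
\end{itemize}

Now let $\dm$ be a Fourier integral star product with local data $(S,a)$. Unitality gives $S(p,0,x)=S(0,p,x)=p\cdot x$ and $a(p,0,x)=a(0,p,x)=1$. In particular, left and right multiplication by a function are $\Psi$DOs. The canonical relation of $\dm$ is unital and associative, so it is the multiplication of a local symplectic groupoid $G_\dm\subset T^*M$ integrating $\pi$ \cite{CDF,CDW3}. Its composable pairs are parametrized by $(p_1,p_2,x)$, with
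\begin{gather}
g_1=(\partial_{p_1}S,p_1),\qquad g_2=(\partial_{p_2}S,p_2),\qquad g_1g_2=(x,\partial_xS),\label{eq:J}\\
s(x,p)=\partial_{p_2}S(p,0,x),\qquad t(x,p)=\partial_{p_1}S(0,p,x).\nonumber
\end{gather}

We use $\mu$ to identify functions with half-densities, and we compute symbols in charts where $\mu=|dx|^{1/2}$. The \emph{principal symbol} of $\dm$ is then $\sigma_\dm=a_0\,|dp_1dp_2dx|^{1/2}$. It is associative by (C2); see also \cite[Rem.~3.3]{CL}. Put $\tx=s(g_1)=t(g_2)$. Writing the two factors $\lambda_G$ in the coordinates $(s,p)$ and $(t,p)$ gives, as in \cite[Lemma~3.2]{CL},
\begin{equation}\label{eq:gamma}
\sigma^c=\gamma_S\,|dp_1dp_2dx|^{1/2},\qquad
\gamma_S=\left(\frac{\det\partial_x\tx}{\det(\partial_xs)(g_1)\,\det(\partial_xt)(g_2)}\right)^{1/2}.
\end{equation}
Hence $\sigma_\dm$ is normalized, with $h=\log(a_0/\gamma_S)$.

By (C2), an equivalence of Fourier integral star products induces an isomorphism of their local groupoids, equal to the identity on $M$, under which the principal symbols are equivalent. In particular, let $P$ be a $\Psi$DO with $P1=1$ and principal symbol $e^k$. Then
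\begin{equation}\label{eq:conj}
P^{-1}(Pv_1\dm Pv_2)\quad\text{has groupoid $G_\dm$ and principal symbol }e^{\delta k}\sigma_\dm .
\end{equation}
A partition of unity gives such a $P$ for every germ $k$ vanishing on $M$.

\subsection{Existence and classification}\label{sub:exist}

We first construct a product in a chart. We then show that formal equivalences lift uniquely, which allows us to glue.

\subsubsection{Karasev's maps and their quantum version}
Let $U\subset\R^n$ be open, and let $\varphi^p_u$ be the flow of $X_p=\pi^{ij}p_j\partial_i=-\{p\cdot x,\,\cdot\,\}$. Put
\[
Q(x,p)=\int_0^1\varphi^p_u(x)\,du,\qquad \tQ(x,p)=Q(x,-p).
\]
\emph{Karasev's maps} $s(\cdot,p)$ and $t(\cdot,p)$ are the inverses of $Q(\cdot,p)$ and $\tQ(\cdot,p)$ for small $p$ \cite{Kar}. The group law of the flow and the conservation of $p\cdot x$ give
\begin{equation}\label{eq:Kar}
Q(\varphi_1^{-p}(x),p)=\tQ(x,p),\qquad s(x,p)=\varphi_1^{-p}(t(x,p)),\qquad p\cdot t(x,p)=p\cdot x .
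\end{equation}

Fix a formal star product $\star$ on $U$. Let $\A$ be the algebra of germs along $p=0$ of series $\sum\nu^jw_j(x,p)$ whose coefficients have a common domain, with $\star$ acting in $x$. Consider the derivations
\[
E=p\cdot\partial_p,\qquad \nabla=E-\nu^{-1}[p\cdot x,\,\cdot\,].
\]

\begin{lemma}\label{lem:Y}
There are elements $Y^i=\tQ^i+O(\nu)$ and, for $f\in C^\infty(U)$, elements $\alpha(f)=f\circ\varphi_1^{-p}+O(\nu)$ of $\A$ with the following properties.
\begin{itemize}
\item[(a)] $(\nabla+1)Y^i=x^i$ and $p_iY^i=p_i\alpha(x^i)=p\cdot x$.
\item[(b)] The operators $D^iw=\nu\partial_{p_i}w+w\star Y^i$ commute with each other, with $w\mapsto f\star w$, and with $w\mapsto w\star\alpha(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation
\begin{equation}\label{eq:Heis}
\partial_uw=\nu^{-1}[p\cdot x,w]=-X_pw+O(\nu)
\end{equation}
is a triangular system of transport equations along $X_p$. For given initial data it has a unique solution for $0\le u\le1$, on a neighborhood of $p=0$ that does not depend on the order in $\nu$. If $(\nabla+j)w=0$ for an integer $j\geq 1$, then $u^jw(x,up)$ solves \eqref{eq:Heis} with zero initial data. Hence $\nabla+j$ is injective.

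Let $w_f(u)$ be the solution starting at $f$, and define
\[
\alpha(f)=w_f(1),\qquad Y^i=\int_0^1w_{x^i}(u)\,du .
\]
These have the stated leading terms. Since $w_f$ depends on $(u,p)$ only through $up$, we have $\nabla w_f=(u-1)\partial_uw_f$. Thus $\nabla\alpha(f)=0$, and integration by parts gives $(\nabla+1)Y^i=x^i$. The solution starting at $p\cdot x$ is constant. This proves (a).

Next use the identity $(\nabla+j+1)\,\nu\partial_{p_i}w=\nu\partial_{p_i}(\nabla+j)w+[x^i,w]$. It gives
\begin{align*}
(\nabla+1)\big(\nu\partial_{p_i}\alpha(f)-[Y^i,\alpha(f)]\big)&=[x^i,\alpha(f)]-[x^i,\alpha(f)]=0,\\
(\nabla+2)\big(\nu\partial_{p_i}Y^j-\nu\partial_{p_j}Y^i-[Y^i,Y^j]\big)&=[x^i,Y^j]-[x^j,Y^i]-[x^i,Y^j]-[Y^i,x^j]=0 .
\end{align*}
By injectivity, both expressions in the large parentheses vanish. Right multiplication by the first is the commutator of $D^i$ with $w\mapsto w\star\alpha(f)$. Right multiplication by the second is $[D^i,D^j]$. Finally, $D^i$ commutes with left multiplication by $f$ by associativity.
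\end{proof}

\subsubsection{The local model}

\begin{proposition}\label{prop:local}
For every formal star product $\star$ on $U$ there are a Fourier integral star product $\dm$ on $U$ and a formal equivalence $\Theta_0$ from its expansion to $\star$ with $\Theta_0x^i=x^i$. The expansion of $\dm$ is skew, the source and target of $G_\dm$ are Karasev's maps, and $(p\cdot x)\dm e_p=(p\cdot x)e_p$.
\end{proposition}

\begin{proof}
\emph{Step 1: functions of the commuting operators $D^i$.} For $b\in\A$ define
\[
(\Theta b)(x,p)=\sum_\beta\frac1{\beta!}\,(\partial_x^\beta b)(z,p)\,\big((D-z)^\beta1\big)(x,p)\Big|_{z=\tQ(x,p)},
\]
where $z$ is held constant while the operators act. The sum converges $\nu$-adically. Indeed, $D^i-z^i=(\tQ^i-z^i)+\sum_{j\ge1}\nu^jD^i_j$ with differential operators $D^i_j$. A term of order $\nu^N$ in $(D-z)^\beta1$ contains at most $N$ of the $D^i_j$, and their total order is bounded in terms of $N$. All its other factors vanish at the point of evaluation. So the term is zero for large $|\beta|$.

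Modulo $\nu$, the map $\Theta$ is the pullback by the diffeomorphism germ $(x,p)\mapsto(\tQ(x,p),p)$. Its higher terms are this pullback composed with differential operators in $x$. Therefore $\Theta$ is invertible, and conjugation by $\Theta$ preserves the class of series of differential operators in $x$ with coefficients depending on $(x,p)$.

If $b=\sum b_\beta(p)x^\beta$ is polynomial in $x$, Taylor's formula gives $\Theta b=\sum b_\beta(p)D^\beta1$. Hence
\begin{equation}\label{eq:Theta}
\Theta1=1,\qquad\Theta x^i=Y^i,\qquad \Theta\circ(\nu\partial_{p_i}+x^i)=D^i\circ\Theta .
\end{equation}
The last identity extends from polynomials to all $b$, because at each order both sides depend on a finite jet of $b$ at $(\tQ(x,p),p)$.

\emph{Step 2: the regular representations.} Define
\[
\lambda^ib=\Theta^{-1}(x^i\star\Theta b),\qquad \rho^ib=\Theta^{-1}(\Theta b\star\alpha(x^i)).
\]
We have $[\lambda^i,\rho^j]=0$. By Lemma~\ref{lem:Y}(b) and \eqref{eq:Theta}, all these operators commute with each $\nu\partial_{p_j}+x^j$. For an operator $\sum c_\beta\partial_x^\beta/\beta!$, this commutation says that $c_\beta=(\nu\partial_p)^\beta c_0$. By (C3) there are thus $\Psi$DOs $L^i,R^i$ with
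\[
L^i(be_p)=(\lambda^ib)e_p,\qquad R^i(be_p)=(\rho^ib)e_p,\qquad [L^i,R^j]=0 .
\]
By \eqref{eq:Kar}, their principal symbols are the real functions $t^i$ and $s^i$.

Lemma~\ref{lem:Y}(a) and \eqref{eq:Theta} give $\Theta(p\cdot x)=p\cdot x$, and then $p_iL^ie_p=p_iR^ie_p=(p\cdot x)e_p=\nu Ee_p$. In the notation of (C4),
\begin{equation}\label{eq:Weyl}
e_p=\exp(p\cdot L/\nu)1=\exp(p\cdot R/\nu)1 .
\end{equation}

\emph{Step 3: the product.} By the uniqueness in (C4), $\exp(r\cdot L/\nu)$ commutes with each $R^j$, and hence with $\exp(r'\cdot R/\nu)$. By \eqref{eq:Weyl} we may therefore set
\[
e_{p_1}\dm e_{p_2}:=\exp(p_1\cdot L/\nu)e_{p_2}=\exp(p_2\cdot R/\nu)e_{p_1}.
\]
This family equals $e_{p_1}$ for $p_2=0$ and $e_{p_2}$ for $p_1=0$. It thus defines a bilinear FIO with unit $1$.

The maps $v\mapsto\nu r\cdot\partial_r(e_r\dm v)$ and $v\mapsto r_iL^i(e_r\dm v)$ are FIOs with parameter $r$. They agree on exponentials, so they are equal. Hence $e_r\dm v=\exp(r\cdot L/\nu)v$ for every $v$, and likewise $v\dm e_r=\exp(r\cdot R/\nu)v$. Consequently
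\[
(e_{p_1}\dm e_{p_2})\dm e_{p_3}=\exp(p_3\cdot R/\nu)\exp(p_1\cdot L/\nu)e_{p_2}=e_{p_1}\dm(e_{p_2}\dm e_{p_3}),
\]
and $\dm$ is associative by (C1).

\emph{Step 4: the expansion.} Differentiating at $r=0$ gives $x^i\dm v=L^iv$ and $v\dm x^i=R^iv$. This identifies the source and target, and proves $(p\cdot x)\dm e_p=(p\cdot x)e_p$. The first coefficient $C_1$ is given by the part $S_2$ of $S$ that is bilinear in $(p_1,p_2)$. From $p\cdot t(x,p)=p\cdot x$ we get $S_2(p,p,x)=0$, so $C_1$ is antisymmetric.

Let $\Theta_0$ be $\Theta$ at $p=0$. Then $\Theta_0=1+O(\nu)$ and $\Theta_0x^i=x^i$. By the definition of $L^i$, the identity $\Theta_0(f\dm g)=\Theta_0f\star\Theta_0g$ holds for $f=x^i$ and all $g$. By associativity it holds for every $\dm$-monomial $f=x^\beta+O(\nu)$ in the coordinates. The first nonzero coefficient in $\nu$ of the difference of the two sides would be a bidifferential operator vanishing for all polynomials $f$. This is impossible, so the identity holds for all $f$.
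\end{proof}

\subsubsection{Lifting formal equivalences}

\begin{proposition}\label{prop:lift}
Let $\dm_1,\dm_2$ be Fourier integral star products on $M$. Every formal equivalence $T$ between their expansions is the expansion of a unique equivalence from $\dm_1$ to $\dm_2$.
\end{proposition}

\begin{proof}
Local lifts glue once they are unique, so we work in a chart. Put $x_1^i=x^i$ and $x_2^i=Tx^i$. For $j=1,2$, let $\varepsilon_j(p)$ be the solution given by (C4) of
\[
\nu E\varepsilon_j=(p\cdot x_j)\dm_j\varepsilon_j,\qquad\varepsilon_j(0)=1 .
\]
Its phase is $p\cdot x+O(|p|^2)$, so there is an invertible FIO $W_j$ with $W_je_p=\varepsilon_j(p)$. A lift of $T$ must send $\varepsilon_1$ to $\varepsilon_2$, and so it must be $\Phi=W_2W_1^{-1}$. We show that this $\Phi$ is a lift.

Let $Y_1^i$ be given by Lemma~\ref{lem:Y} for the expansion of $\dm_1$. Put $Y_2^i=TY_1^i$ and $D_j^if=\nu\partial_{p_i}f+f\dm_jY_j^i$, so that $TD_1^i=D_2^iT$. For both values of $j$,
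\[
\nu(E+1)Y_j^i=\nu x_j^i+[p\cdot x_j,Y_j^i].
\]
It follows that $\nu\partial_{p_i}\varepsilon_j$ and $Y^i_j\dm_j\varepsilon_j$ both solve
\[
\nu(E+1)w=\nu\,x^i_j\dm_j\varepsilon_j+(p\cdot x_j)\dm_jw .
\]
Multiply their difference by any component of $p$. The result has the phase of $\varepsilon_j$, solves $\nu Ew=(p\cdot x_j)\dm_jw$, and vanishes at $p=0$. By (C4) it is zero. Thus $\nu\partial_{p_i}(f\dm_j\varepsilon_j)=(D_j^if)\dm_j\varepsilon_j$ for $f\in\A$, and
\[
(\nu\partial_p)^\beta\varepsilon_j=(D_j^\beta1)\dm_j\varepsilon_j .
\]

Consider $\Delta(f)=\Phi(f\dm_1\varepsilon_1)-(Tf)\dm_2\varepsilon_2$. Since $\Phi$ commutes with $\nu\partial_p$, we have $\Delta(f)=0$ for $f=D_1^\beta1=\tQ^\beta+O(\nu)$. This holds on a neighborhood of $p=0$ independent of $\beta$, because the phases and the domains of the amplitudes do not depend on $\beta$. At a fixed $(x,p)$, each coefficient in $\nu$ of $\Delta(f)$ is a linear functional of finite jets of $f(\cdot,p)$ at two points at most. Polynomials in the coordinates $\tQ(\cdot,p)$ realize all such jets. Hence $\Delta$ has no first nonzero coefficient, that is, $\Delta=0$.

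Setting $p=0$ gives $\hat\Phi=T$. Since $\varepsilon_1=W_1e_p$ with $W_1$ invertible, (C1) also gives $\Phi(f\dm_1v)=Tf\dm_2\Phi v$ for all functions $f$ and all WKB families $v$. Therefore $\Phi(\varepsilon_1(r)\dm_1e_p)$ and $\varepsilon_2(r)\dm_2\Phi e_p$ solve the same problem (C4) in $r$, and they coincide. So the bilinear FIOs $\Phi(W_1v_1\dm_1v_2)$ and $\Phi W_1v_1\dm_2\Phi v_2$ agree on exponentials. By (C1), $\Phi$ is multiplicative.
\end{proof}

\subsubsection{The global result}

\begin{theorem}[Existence and classification]\label{thm:exist}
Let $(M,\pi)$ be a Poisson manifold. Every formal star product on $(M,\pi)$ is equivalent to the expansion of a Fourier integral star product, and this expansion can be chosen skew. Expansion induces a bijection between the equivalence classes of the two kinds of star products.
\end{theorem}

\begin{proof}
Injectivity on classes is Proposition~\ref{prop:lift}. For existence, fix $\star$. A \emph{realization} over an open set is a Fourier integral star product with skew expansion, together with a formal equivalence from that expansion to $\star$. Realizations form a sheaf, and they exist over charts by Proposition~\ref{prop:local}.

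By Proposition~\ref{prop:lift}, two realizations over an open subset of a chart are related by a linear FIO $\Phi$ with $\Phi1=1$. Both expansions are skew, so the first-order term of $\hat\Phi$ is a vector field. This means that $\Phi$ has phase $p\cdot x+\psi$ and amplitude $1+c$, with
\[
\psi=O(|p|^3),\qquad c|_{p=0}=0 .
\]
Conversely, any FIO of this form transports realizations to realizations. For a real function $\chi(x)$, the pair $(\chi\psi,\chi c)$ defines another FIO $\Phi_\chi$ of this form.

Choose a locally finite cover of $M$ by compact sets $B_1,B_2,\dots$, with $B_j$ contained in a chart $U_j$. Suppose that a realization is given on an open neighborhood $V$ of $B=B_1\cup\dots\cup B_{j-1}$. Take a realization on $U_j$, and let $\Phi$ carry it to the given one over $V\cap U_j$. Choose $\chi\in C_c^\infty(V\cap U_j)$ equal to $1$ near $B\cap B_j$. Then $\Phi_\chi$ extends by the identity to $U_j$, and the realization it produces agrees with the given one near $B\cap B_j$. The two define a realization near $B\cup B_j$, with the same germ along $B$ as before. By induction and local finiteness we obtain a realization over $M$.
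\end{proof}

\subsection{Quantizable half-densities and simple examples}\label{sub:symbols}

\subsubsection{The class of the principal symbol}

\begin{proposition}\label{prop:class}
Let $\dm$ be a Fourier integral star product. If its expansion is skew, then $\pi_{\sigma_\dm}=C_2^-$. In general, if $\pi+\nu\pi_1+\cdots$ represents the Kontsevich class of its expansion, then $[\pi_{\sigma_\dm}]=[\pi_1]$ in $H^2_\pi(M)$.
\end{proposition}

\begin{proof}
Let $S_d$ and $a_{0,d}$ be the Taylor terms of degree $d$ in $(p_1,p_2)$. By unitality, the total symbols of $C_1$ and $C_2$ are $S_2$ and $\frac12S_2^2+S_3+a_{0,2}$. Suppose that the expansion is skew. Then $S_2$ is antisymmetric and $C_2^-$ is a bivector field. It follows that $S_3$ is symmetric in $(p_1,p_2)$, and that
\[
C_2^-(p_1,p_2)=a_{0,2}(p_1,p_2)-a_{0,2}(p_2,p_1).
\]
Since $h=\log(a_0/\gamma_S)$, it remains to show that the mixed Hessian of $\gamma_S$ is symmetric.

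Put $S'(p_1,p_2,x)=-S(-p_2,-p_1,x)$. Its source and target maps are $t(x,-p)$ and $s(x,-p)$, and its meeting point is $\tx(-p_2,-p_1,x)$. So \eqref{eq:gamma} gives
\begin{equation}\label{eq:flip}
\gamma_{S'}(p_1,p_2,x)=\gamma_S(-p_2,-p_1,x).
\end{equation}
By the symmetries of $S_2$ and $S_3$, the functions $S$ and $S'$ agree through degree three. The Taylor terms of $\gamma_S$ through degree two depend only on those of $S$ through degree three. Hence the mixed Hessian of $\gamma_S$ is symmetric.

In general, Theorem~\ref{thm:exist} shows that $\dm$ is equivalent to a product with skew expansion. This equivalence changes $h$ by a coboundary, so it preserves $[\pi_{\sigma_\dm}]$. For a skew expansion we have $[C_2^-]=[\pi_1]$ by (F).
\end{proof}

\subsubsection{The quantization criterion}
We call a normalized associative half-density $\sigma$ on $G$ \textbf{quantizable} if there are a Fourier integral star product $\dm$ and an isomorphism of germs of symplectic groupoids $G_\dm\to G$, equal to the identity on $M$, which takes $\sigma_\dm$ to $\sigma$.

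\begin{theorem}\label{thm:symbols}
Let $G$ be a symplectic groupoid, possibly local, integrating $(M,\pi)$. A normalized associative half-density $\sigma$ on $G$ is quantizable if and only if there is a formal Poisson structure of the form $\pi+\nu\pi_\sigma+O(\nu^2)$. In particular, $\sigma^c$ is quantizable.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ is the symbol of $\dm$, and let $\pi_\nu=\pi+\nu\pi_1+\cdots$ represent the Kontsevich class. By Proposition~\ref{prop:class}, $\pi_\sigma=\pi_1+\mathcal L_V\pi$ for a vector field $V$. Then $\exp(\nu\mathcal L_V)\pi_\nu$ has the required form.

Conversely, apply (F) and Theorem~\ref{thm:exist} to the given formal Poisson structure. By Proposition~\ref{prop:class} we obtain a product $\dm$ with $[\pi_{\sigma_\dm}]=[\pi_\sigma]$. The germ of a local symplectic groupoid integrating $\pi$ is unique up to isomorphism \cite{CDW}, so we may identify the germs of $G_\dm$ and $G$. By (VE), $\sigma=e^{\delta k}\sigma_\dm$ near the units for some $k$. Evaluating at the units shows that $k$ vanishes on $M$. Now \eqref{eq:conj} gives a product with symbol $\sigma$. The last assertion holds because $\pi_{\sigma^c}=0$.
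\end{proof}

\begin{example}[$\pi=0$]
Take $G=T^*M$ with fiberwise addition. Any bivector field $\beta$ defines an associative half-density $\sigma=e^{\beta(p_1,p_2)/2}\sigma^c$ with $\pi_\sigma=\beta$; compare \cite[Ex.~2.19]{CL}. It is quantizable if and only if $[\beta,\beta]=0$. So in every dimension at least three there are associative half-densities that are not quantizable.
\end{example}

\begin{example}[Unobstructed cases]
If $H^3_\pi(M)=0$, every Poisson $2$-cocycle extends order by order to a formal Poisson structure. If $\pi=\omega_M^{-1}$ is symplectic, every cocycle is the first-order term of $(\omega_M+\nu\omega_1)^{-1}$ for a closed $2$-form $\omega_1$. In both cases all normalized associative half-densities are quantizable.
\end{example}

\section{Application: the exact semiclassical factors in Kontsevich's star product}\label{sec:K}

In this section $M=\R^n$ and $\mu=|dx|^{1/2}$. In \S\ref{sub:Kfio} we realize $\star^K$ by an FIO. We compute its principal symbol in \S\ref{sub:oneloop}, and compare it with $\sigma^c$ in \S\ref{sub:equal}. We write $\equiv$ for equality of Taylor series at zero momenta.

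\subsection{Kontsevich's formula as a Fourier integral operator}\label{sub:Kfio}

\subsubsection{Known properties of the formula}
Let $G_\pi\subset T^*M$ be the local symplectic groupoid whose units are the zero section and whose source is Karasev's map. These data and the canonical symplectic form determine its germ \cite{CDW}. Its inversion is $(x,p)\mapsto(x,-p)$. Let $S=S_\pi$ be its generating function as in \eqref{eq:J}, with $S(0,0,x)=0$ \cite{C22}. We normalize $\star^K$ by $C_1=\frac12\{\,,\}$ and use the following facts.
\begin{itemize}
\item[(K1)] In \eqref{eq:loops}, $K_1$ is a weighted sum over Kontsevich graphs whose aerial part is connected and has first Betti number one \cite{Kont,CDF}. Each aerial vertex carries a component of $\pi$ and emits two edges, neither of which ends at that same vertex. An edge with index $i$ acts as $\partial_i$ on an aerial endpoint, and gives a factor $p_{1i}$ or $p_{2i}$ at a ground endpoint. The weights depend neither on $\pi$ nor on $n$. A graph with $j$ aerial vertices has degree $j$ in $(p_1,p_2)$.
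\item[(K2)] Reflection of the upper half-plane gives $C_j(f,g)=(-1)^jC_j(g,f)$. Therefore $K_1(p_1,p_2,x)=K_1(-p_2,-p_1,x)$.
\item[(K3)] $S_K\equiv S_\pi$ \cite[Thm.~4.13]{C22}.
\item[(K4)] If $\partial_i\pi^{ij}=0$, then $\int f\star^Kg\,dx=\int fg\,dx$ whenever $g$ has compact support. This follows from the cyclicity theorem of \cite[\S1]{FS}, by taking the third function equal to $1$ near the support of $g$.
\end{itemize}
Replacing $\pi$ by $\epsilon\pi$ in $K_1$ or in $\gamma_S$ amounts to replacing $(p_1,p_2)$ by $(\epsilon p_1,\epsilon p_2)$. Our Taylor series are therefore the formal $\epsilon$-families of \cite{CL}.

\subsubsection{A smooth realization of all loop orders}

\begin{lemma}\label{lem:Kreal}
There is a Fourier integral star product with phase $S_\pi$ whose expansion equals $\star^K$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:local} to $\star^K$. The resulting product $\dm$ has groupoid $G_\pi$, and so it has phase $S_\pi$. It suffices to show that $\Theta_0$ is the expansion of a $\Psi$DO $P$ with $P1=1$, since then $P(P^{-1}v_1\dm P^{-1}v_2)$ has the required properties.

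Write $\Theta_0e_p=c\,e_p$ as a formal series in $p$. A priori, its coefficients are Laurent series in $\nu$. By Proposition~\ref{prop:local}, we have $\nu E(ce_p)=(p\cdot x)\star^K(ce_p)$ and $c|_{p=0}=1$. By \eqref{eq:loops} and (K3), $x^i\star^Ke_p=\tau^ie_p$ with $\tau^i\in C^\infty(M)[[p,\nu]]$ and $\tau^i\equiv t^i+O(\nu)$. The equation for $c$ becomes
\[
Ec=\nu^{-1}(p\cdot\tau-p\cdot x)\,c+\sum_{\beta\ne0}\frac{\nu^{|\beta|-1}}{\beta!}\,p_i\,(\partial_p^\beta\tau^i)\,\partial_x^\beta c .
\]
The operator on the right raises the degree in $p$. It contains no negative power of $\nu$, because $p\cdot t=p\cdot x$. Induction on the degree gives $c\in C^\infty(M)[[p,\nu]]$. Borel's lemma, applied to each coefficient in $\nu$, now provides the symbol of $P$.
\end{proof}

\subsection{Computing Kontsevich's half-density}\label{sub:oneloop}

Fix a product $\dm$ as in Lemma~\ref{lem:Kreal}. Its leading amplitude satisfies $\log a_0\equiv K_1$, and $h=\log(a_0/\gamma_S)$ is a smooth solution of \eqref{eq:cocycle}.

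\subsubsection{Reduction to pairs of inverse arrows}

\begin{lemma}\label{lem:inverse}
Put $\eta(g)=h(g,g^{-1})$. Then $h\equiv\frac12\delta\eta$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cocycle} to $(g_1,g_2,g_2^{-1})$ and to $(g_1g_2,g_2^{-1},g_1^{-1})$. This gives
\begin{align*}
h(g_1,g_2)+h(g_1g_2,g_2^{-1})&=\eta(g_2),\\
h(g_1g_2,g_2^{-1})+\eta(g_1)&=h(g_2^{-1},g_1^{-1})+\eta(g_1g_2).
\end{align*}
Subtracting, we get $h(g_1,g_2)+h(g_2^{-1},g_1^{-1})=\delta\eta(g_1,g_2)$.

The map $(g_1,g_2)\mapsto(g_2^{-1},g_1^{-1})$ is $(p_1,p_2,x)\mapsto(-p_2,-p_1,x)$. It preserves $K_1$ by (K2). Since inversion reverses products, we have $S'=S$ in \eqref{eq:flip}, so the map also preserves $\gamma_S$. Hence $h(g_2^{-1},g_1^{-1})\equiv h(g_1,g_2)$.
\end{proof}

If $g$ has momentum $p$ and target $x$, the pair $(g,g^{-1})$ has parameters $(p,-p,x)$. At such a point \eqref{eq:J} gives
\begin{equation}\label{eq:anti}
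\partial_{p_1}S=\partial_{p_2}S=\tQ(x,p),\qquad\partial_xS=0,\qquad\text{and hence}\quad S(p,-p,x)=0 .
\end{equation}
Put
\[
\ell(u)=\log\det\partial_x\varphi_u^{-p}(x),\qquad\text{so that}\quad \ell'(u)=-(\dv X_p)(\varphi_u^{-p}(x)).
\]
By \eqref{eq:Kar} we have $\tx=\varphi_1^{-p}(x)$ and $\det(\partial_xQ)(\tx,p)=e^{-\ell(1)}\det\partial_x\tQ(x,p)$. The numerator in \eqref{eq:gamma} is $e^{\ell(1)}$, and each factor of the denominator is the inverse of $\det(\partial_xQ)(\tx,p)$. Therefore
\begin{equation}\label{eq:gammaanti}
\log\gamma_S(p,-p,x)=\log\det\partial_x\tQ(x,p)-\tfrac12\ell(1).
\end{equation}

\subsubsection{The one-loop sum at opposite momenta}

\begin{lemma}\label{lem:divfree}
If $\partial_i\pi^{ij}=0$, then $K_1(p,-p,x)\equiv\log\det\partial_x\tQ(x,p)$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(M)$. By \eqref{eq:fio} and \eqref{eq:anti},
\[
e_p\dm(fe_{-p})=a_0(p,-p,x)\,f(\tQ(x,p))+O(\nu).
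\]
The Taylor series in $p$ of the left side is $e_p\star^K(fe_{-p})$. Apply (K4) to each of its coefficients and take the term of order $\nu^0$. Integrating over a compact neighborhood of the support of $f$, we obtain
\[
\int a_0(p,-p,x)\,f(\tQ(x,p))\,dx\equiv\int f\,dx=\int\det\partial_x\tQ(x,p)\,f(\tQ(x,p))\,dx .
\]
Since $\tQ(x,0)=x$, the first nonzero Taylor term of $a_0(p,-p,x)-\det\partial_x\tQ(x,p)$ would integrate to zero against every $f$. So there is no such term.
\end{proof}

For general $\pi$ we use the modular vector field $Z^j=\partial_i\pi^{ij}$ \cite{We}. It preserves $\pi$, has zero divergence, and satisfies $Z^jp_j=\dv X_p$. For $N=1$, the extension used below is the familiar Poisson analogue of the crossed product by the modular flow.

\begin{proposition}\label{prop:anti}
For every Poisson structure on $\R^n$,
\begin{equation}\label{eq:Kanti}
K_1(p,-p,x)\equiv\log\det\partial_x\tQ(x,p)-\int_0^1\ell(u)\,du .
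\end{equation}
\end{proposition}

\begin{proof}
On $\R^n\times\R^N$, with coordinates $(x^i,y^a)$, define a bivector $\Pi_N$ by
\[
\{x^i,x^j\}=\pi^{ij}(x),\qquad\{y^a,x^j\}=-\tfrac1N\,y^aZ^j(x),\qquad\{y^a,y^b\}=0 .
\]
Thus $\Pi_N=\pi-\frac1N\big(\sum_a y^a\partial_{y^a}\big)\wedge Z$. The two vector fields commute and preserve $\pi$, so $\Pi_N$ is Poisson. Its divergence has components $Z^j-N\cdot\frac1NZ^j=0$ and $\frac1Ny^a\dv Z=0$. We apply Lemma~\ref{lem:divfree} to $\Pi_N$, at a covector $p$ with no $dy$ components, and compute both sides.

\emph{The determinant.} The flow associated with $-p$ is $(x,y)\mapsto(\varphi_u^{-p}(x),e^{-\ell(u)/N}y)$. The Jacobian of its average over $u$ is block triangular. The logarithm of its determinant is
\begin{equation}\label{eq:detN}
\log\det\partial_x\tQ(x,p)+N\log\int_0^1e^{-\ell(u)/N}du .
\end{equation}
Each Taylor coefficient in $p$ of \eqref{eq:detN} is a polynomial in $1/N$. As $N\to\infty$, it tends to the corresponding coefficient of the right side of \eqref{eq:Kanti}.

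\emph{The graphs.} Take a graph in (K1) and an assignment of indices to its edges that contributes a nonzero term. Call an edge \emph{vertical} if its index is one of the $y^a$. Such an edge cannot end at a ground vertex, because $p$ has no $dy$ components. So it differentiates a component of $\Pi_N$ with respect to $y^a$, and this component must be $\pm y^aZ^j/N$. Its endpoint therefore emits exactly one vertical edge, with the same index $a$, and receives no other vertical edge.

It follows that the vertical edges form disjoint oriented cycles. Each cycle has length at least two, because no edge joins a vertex to itself. There is at most one cycle, because the first Betti number is one.

The terms without vertical edges add up to the series $K_1$ for $\pi$. A vertical cycle of length $j$ contributes a factor $N^{-j}$ from its vertices and a factor $N$ from the choice of $a$. Hence the one-loop sum for $\Pi_N$ is
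\[
K_1(p,-p,x)+\sum_{j\ge2}N^{1-j}H_j(p,x),
\]
where $H_j$ is a formal series of order at least $j$ in $p$ that does not depend on $N$. As $N\to\infty$, this tends coefficientwise to $K_1(p,-p,x)$. Comparison with \eqref{eq:detN} proves \eqref{eq:Kanti}.
\end{proof}

\subsubsection{The closed formula}

\begin{theorem}\label{thm:K}
Let $\pi$ be any smooth Poisson structure on $\R^n$. Let $\gamma_S$ be given by \eqref{eq:gamma} for $S=S_\pi$, and let $k$ be given by \eqref{eq:k}. Then
\[
a_0^K\equiv e^{\delta k}\gamma_S,\qquad\text{that is,}\qquad\sigma^K\equiv e^{\delta k}\sigma^c .
\]
Moreover, there is a Fourier integral star product with phase $S_\pi$ and expansion $\star^K$ whose leading amplitude equals $e^{\delta k}\gamma_S$ on a neighborhood of $p_1=p_2=0$.
\end{theorem}

\begin{proof}
Let $g$ have momentum $p$ and target $x$. Subtract \eqref{eq:gammaanti} from \eqref{eq:Kanti}, and integrate by parts twice using $\ell(0)=0$. This gives
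\[
\eta(g)\equiv\tfrac12\ell(1)-\int_0^1\ell(u)\,du=\tfrac12\int_0^1u(1-u)\,\ell''(u)\,du .
\]
Now $\ell''(u)=m_p(\varphi_u^{-p}(x))$ and $\varphi_u^{-p}(x)=\varphi^p_{1-u}(s(g))$. Hence $\eta\equiv2k$, and Lemma~\ref{lem:inverse} gives $h\equiv\delta k$. This is the first claim.

The smooth cocycle $h-\delta k$ is flat along the units, so its van Est image is zero. By (VE) it equals $\delta k'$ for a germ $k'$ vanishing on $M$, and the normal derivative of $k'$ is a Poisson vector field. By (VE) in degree one, some $1$-cocycle has the same normal derivative. Subtracting it, we may assume that $k'=O(|p|^2)$.

Since $\delta k'\equiv0$, the first nonzero Taylor term of $k'$ would be additive in $p$ and homogeneous of degree at least two. This is impossible, so $k'$ is flat. The $\Psi$DO with symbol $e^{-k'}$ therefore has the identity as its expansion. Conjugating by it as in \eqref{eq:conj} preserves the phase and the expansion of $\dm$, and replaces $h$ by $\delta k$.
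\end{proof}

\subsection{When Kontsevich's half-density is the canonical one}\label{sub:equal}

\begin{corollary}\label{cor:equal}
For a Poisson structure on $\R^n$ the following are equivalent:
\begin{itemize}
\item[(i)] $\sigma^K\equiv\sigma^c$;
\item[(ii)] $K_1$ and $\log\gamma_S$ have the same quadratic term;
\item[(iii)] $m_p=0$ for all $p$, that is, $\{x^i,Z^j\}+\{x^j,Z^i\}=0$ for all $i,j$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:k}, $k(x,p)=\frac1{24}m_p(x)+O(|p|^3)$. By Theorem~\ref{thm:K}, the quadratic term of $K_1-\log\gamma_S$ is then
\begin{equation}\label{eq:quad}
\tfrac1{24}\big(m_{p_1}+m_{p_2}-m_{p_1+p_2}\big).
\end{equation}
Taking $p_2=-p_1$ shows that (ii) implies (iii). If (iii) holds, then $k=0$ and (i) follows. Clearly (i) implies (ii).
\end{proof}

\begin{example}[Equality]
Condition (iii) holds whenever $Z$ is constant. This covers the linear Poisson structures, and recovers \cite[Prop.~3.10]{CL}. It also covers all divergence-free structures, such as $\{f,g\}=\det(\nabla f,\nabla g,\nabla H)$ on $\R^3$ for any smooth $H$.
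\end{example}

\begin{example}[A counterexample]
On $\R^2$ let $\{x,y\}=xy$, and write $p=(\xi,\zeta)$. Then
\[
X_p=xy(\zeta\partial_x-\xi\partial_y),\qquad\dv X_p=y\zeta-x\xi,\qquad m_p=-2xy\,\xi\zeta .
\]
So \eqref{eq:quad} equals $\frac1{12}xy(\xi_1\zeta_2+\xi_2\zeta_1)$, which is not zero. The conjecture in \cite[Rem.~3.8]{CL} asserts that (ii) always holds, and it fails here.
\end{example}

\begin{remark}[A check at second order]
Expanding \eqref{eq:gammaanti} directly gives
\[
\log\gamma_S(p,-p,x)=\tfrac1{24}\tr\big((\partial_xX_p)^2\big)-\tfrac1{12}m_p+O(|p|^3).
\]
The first term is the known contribution of Kontsevich's wheel with two vertices. The second involves $m_p=\pi^{kl}\,\partial_k\partial_i\pi^{ij}\,p_lp_j$. Its graph has an edge from a vertex to itself, so it does not occur in Kontsevich's formula. The factor $e^{\delta k}$ removes exactly this term at second order.
\end{remark}

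\end{document}
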